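\documentclass[11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cq}{\mathcal{Q}}
\DeclareMathOperator{\Dim}{Dim}

\title{A Short Proof of the Generalized Sauer-Shelah Lemma\\ via Maxima and Minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daniely, Schapira and Shahaf extended the Sauer-Shelah Lemma to multivalued functions in order to prove lower bounds for truthful mechanisms. We give a short proof of their theorem. We write the size of a class as an iterated sum of its indicator function, bound each sum by maxima and minima, and expand. A term with too many minima is zero, and the number of remaining terms is exactly the desired bound. The proof needs neither the recurrence of the original argument nor the bijections of the later one by Gao, Ma, Rong and Tran. Stopping the expansion early also gives the refined bound of the latter authors.
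\end{abstract}

\section{Introduction}

Many lower bounds in algorithmic mechanism design rest on a combinatorial principle: a large set of outcomes contains all possible patterns on some large part of the domain. A mechanism that optimizes exactly over such a set must then solve a hard problem on that part. When outcomes are subsets, the principle is the Sauer-Shelah Lemma~\cite{Sauer,Shelah,VC}. In a combinatorial auction, an outcome is a function from items to bidders, and a multivalued version is needed.

Daniely, Schapira and Shahaf~\cite{DSS} proved such a version. It is the main combinatorial theorem of their paper (Theorem~1.5 there), and it has since been used in list learning~\cite{CP} and refined for use in topological dynamics~\cite{GMRT}. We give a simpler, self-contained proof of this theorem, with the same hypotheses and the same bounds. For its applications to auctions we refer to~\cite{DSS}.

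\subsection{The $k$-Dimension and the Generalized Lemma}

Throughout, $X$ and $Y$ are finite sets of sizes $m\ge 1$ and $n$, and $\ch\subset Y^X$ is nonempty. We write $\binom{Y}{k}$ for the collection of $k$-element subsets of $Y$.

\begin{definition}[\bf $k$-shattering and $k$-dimension~\cite{DSS}]
A set $A\subset X$ is {\bf $k$-shattered} by $\ch$ if there are sets $K_x\in\binom{Y}{k}$, $x\in A$, such that every $f\in\prod_{x\in A}K_x$ extends to a member of $\ch$. The largest size of such a set $A$ is the {\bf $k$-dimension} $\Dim_k(\ch)$.
\end{definition}

\begin{theorem}[\cite{DSS}]\label{thm:main}
Let $2\le k\le n$ and $d=\Dim_k(\ch)$. Then
\[
|\ch|\;\le\;\sum_{i=0}^{d}\binom{m}{i}(k-1)^{m-i}\binom{n}{k}^{i}\;\le\; m^{d}\,n^{kd}\,(k-1)^{m}.
\]
\end{theorem}

Three special cases were known earlier: (1) $k=n=2$ is the Sauer-Shelah Lemma; (2) $k=2$ is the bound of Haussler and Long~\cite{HL} for the Natarajan dimension~\cite{Nat}; and (3) $k=n$ is the bound of Steele~\cite{Steele} and of Karpovsky and Milman~\cite{KM}.

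We illustrate the proof for $k=n=m=2$. Let $F(y_1,y_2)$ be the indicator function of $\ch$. The sum of two numbers is their maximum plus their minimum. Applying this to the inner sum and then to the outer one gives
\[
|\ch|=\sum_{y_1}\sum_{y_2}F
=\max_{y_1}\max_{y_2}F+\min_{y_1}\max_{y_2}F+\max_{y_1}\min_{y_2}F+\min_{y_1}\min_{y_2}F.
\]
These four terms can equal $1$ only if $\ch$ shatters $\emptyset$, $\{1\}$, $\{2\}$ and $\{1,2\}$, respectively. In general, the sum in Theorem~\ref{thm:main} is a truncated binomial expansion of $\big((k-1)+\binom{n}{k}\big)^m$, and we obtain it by expanding $m$ sums in this way.

\subsection{Comparison with Earlier Proofs}

Table~\ref{table} lists what each approach to Theorem~\ref{thm:main} has to construct and to verify.

\begin{table}[h]
\caption{Proofs of the generalized Sauer-Shelah Lemma}\label{table}
\centering\small
\begin{tabular}{|l|p{5.2cm}|p{6.2cm}|}
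\hline
 & \textbf{Constructs} & \textbf{Verifies}\\ \hline
\textbf{Recurrence}~\cite{DSS} & an extremal function, three kinds of subclasses, a majorizing array & two claims on the subclasses, two boundary cases, an induction on $m+d$\\ \hline
\textbf{Bijections}~\cite{GMRT} & $m$ maps, defined on ordered fibers, and $m$ families over mixed alphabets & injectivity, three properties of the maps, shattering by undoing the maps\\ \hline
\textbf{Expansion} [here] & a fixed list of maxima and minima & a one-variable inequality, and that a nonzero term shatters\\ \hline
\end{tabular}
\end{table}

\noindent{\bf Proofs by recurrence.} The original proof, following~\cite{Steele,Nat,HL}, derives a two-parameter recurrence for the largest size of a class of given dimension and then bounds its solution. Charikar and Pabbaraju~\cite[Theorem~7]{CP} give a variant for list learning, with a slightly different structure.

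\vspace{0.05in}\noindent{\bf Proofs by bijection.} The closest earlier work, and the most direct proof we know of, is that of Gao, Ma, Rong and Tran~\cite[Section~2]{GMRT}, which builds on the branching argument of F\"uredi and Sali~\cite{FS}. They recode $\ch$, one coordinate at a time, over an alphabet with $k-1$ plain symbols and one symbol for each $k$-subset of $Y$. Our list of operators is indexed by the same alphabet. The count in our Step~I also underlies both their recoding and the recurrence of~\cite{DSS}. Our contribution is to use this count as an inequality between operators on a single function. No member of $\ch$ is then assigned a code, so there are no maps to define, invert or prove injective, and there are no subclasses whose dimensions must be tracked.

\vspace{0.05in}\noindent{\bf The binary case.} For $k=n=2$ we claim no novelty. The expansion is then a form of the folklore fact that a Boolean function has as many satisfying assignments as there are quantifier prefixes, in a fixed variable order, that make it true. It is closely related to Pajor's inequality~\cite{Pajor} and to the order shattering of Anstee, R\'onyai and Sali~\cite{ARS}. Moran~\cite{Moran} treats binary shattering systematically through quantifiers and through union and intersection operators.

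\vspace{0.05in}\noindent{\bf The polynomial method.} Hanneke, Meng, Moran and Shaeiri~\cite{HMMS} recently proved a sharp bound in terms of the list DS dimension. That parameter is at least the corresponding $k$-dimension and can exceed it, so their bound does not directly yield Theorem~\ref{thm:main}.

\subsection{Organization}

Section~\ref{sec:proof} contains the entire proof of Theorem~\ref{thm:main}. Section~\ref{sec:early} shows that the same argument gives the refined bound of~\cite{GMRT}. Section~\ref{sec:open} lists open questions.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Identify $X$ with $\{1,\ldots,m\}$, and let $F(y_1,\ldots,y_m)$ be the indicator function of $\ch$.

\vspace{0.05in}\noindent{\bf Step I: One sum.} Every $\varphi:Y\to\{0,1\}$ satisfies
\begin{equation}\label{eq:one}
\sum_{y\in Y}\varphi(y)\;\le\;(k-1)\max_{y\in Y}\varphi(y)+\sum_{K\in\binom{Y}{k}}\min_{y\in K}\varphi(y).
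\end{equation}
Indeed, if $\varphi$ has $t\ge1$ ones, this reads $t\le k-1+\binom{t}{k}$. That is clear for $t<k$. For $t\ge k$, a fixed set of $k-1$ ones can be completed to a set of $k$ ones in $t-k+1$ ways.

\vspace{0.05in}\noindent{\bf Step II: All sums.} Let $\cq$ be the list of operators on the right of~\eqref{eq:one}: $k-1$ copies of the maximum over $Y$, and the minimum over $K$ for each $K\in\binom{Y}{k}$. Write $Q_x$ for an entry of $\cq$ acting on the variable $y_x$. Maxima and minima of $0/1$-valued functions are $0/1$-valued, so we may apply~\eqref{eq:one} to $y_m,y_{m-1},\ldots,y_1$ in turn, each time moving the new sum to the front:
\begin{equation}\label{eq:all}
|\ch|=\sum_{y_1,\ldots,y_m}F\;\le\;\sum_{Q_m}\ \sum_{y_1,\ldots,y_{m-1}}Q_mF\;\le\;\cdots\;\le\sum_{Q_1,\ldots,Q_m}Q_1\cdots Q_mF.
\end{equation}
Each final term is $0$ or $1$, and exactly $\binom{m}{i}(k-1)^{m-i}\binom{n}{k}^i$ of the terms contain $i$ minima.

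\vspace{0.05in}\noindent{\bf Step III: A nonzero term has at most $d$ minima.} Suppose $Q_1\cdots Q_mF=1$. Let $A$ be the set of those $x$ for which $Q_x$ is a minimum, say over $K_x$. Given $f\in\prod_{x\in A}K_x$, remove the operators from left to right: at a maximum, set $y_x$ to a maximizer, and at a minimum, set $y_x=f(x)$. Neither move decreases the value, so we end with $F(y_1,\ldots,y_m)=1$, that is, with a member of $\ch$ extending $f$. Hence $A$ is $k$-shattered and $|A|\le d$.

\vspace{0.05in}This proves the first inequality of the theorem. The second follows from $(k-1)^{m-i}\le(k-1)^m$ and
\[
\sum_{i=0}^d\binom{m}{i}\binom{n}{k}^i\le\left(1+m\binom{n}{k}\right)^d\le (mn^k)^d,
\]
where we used $\binom{m}{i}\le m^i$ and $\binom{n}{k}<n^k$. \qed

\section{Stopping the Expansion Early}\label{sec:early}

The bijections of~\cite{GMRT} were used to prove a refinement of Theorem~\ref{thm:main}. The expansion gives this refinement as well, so nothing is lost by discarding them.

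\begin{theorem}[{\cite[Theorem~1.1]{GMRT}}]
Let $2\le k\le n$ and $\Dim_k(\ch)\le d<m$. Then
\[
|\ch|\le (k-1)^{m-d}\sum_{i=0}^{d}\binom{m-i-1}{d-i}\binom{n}{k}^{d-i}n^{i}.
\]
\end{theorem}

\begin{proof}
Proceed as in~\eqref{eq:all}, but stop expanding a term $\sum_{y_1,\ldots,y_i}Q_{i+1}\cdots Q_mF$ as soon as it contains $d+1$ minima or $m-d$ maxima. One of the two happens after at most $m$ steps.

A term with $d+1$ minima is zero. Otherwise, fix $y_1,\ldots,y_i$ at which the summand is $1$, and apply Step~III to $Q_{i+1},\ldots,Q_m$ to obtain a $k$-shattered set of size $d+1$.

A term stopped with $m-d$ maxima and $i$ remaining sums is at most $n^i$. It contains $d-i$ minima, and the operator introduced last, $Q_{i+1}$, is a maximum. The number of such terms is therefore $\binom{m-i-1}{d-i}(k-1)^{m-d}\binom{n}{k}^{d-i}$. Summing over $0\le i\le d$ gives the bound.
\end{proof}

\section{Open Questions}\label{sec:open}

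\noindent{\bf The dependence on the number of values.} For $k<n$, the largest size of a class with given $k$-dimension is not known in general. As noted in~\cite{HMMS}, the case $m=2$, $d=1$ is already the extremal problem for $K_{k,k}$-free bipartite graphs. See~\cite{FM} for lower bounds when $k=2$.

\vspace{0.05in}\noindent{\bf The DS dimension.} The authors of~\cite{HMMS} ask for a purely combinatorial proof of their sharp bound. Our expansion does not provide one. Can a different list of operators do so?

\begin{thebibliography}{99}

\bibitem{ARS} R.~P. Anstee, L.~R\'onyai and A.~Sali. Shattering news. \emph{Graphs and Combinatorics} 18, 2002.

\bibitem{CP} M.~Charikar and C.~Pabbaraju. A characterization of list learnability. \emph{STOC}, 2023. arXiv:2211.04956.

\bibitem{DSS} A.~Daniely, M.~Schapira and G.~Shahaf. Inapproximability of truthful mechanisms via generalizations of the VC dimension. \emph{STOC}, 2015. arXiv:1412.6265.

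\bibitem{FM} P.~Fischer and J.~Matou\v{s}ek. A lower bound for families of Natarajan dimension $d$. \emph{J. Combin. Theory Ser. A} 95, 2001.

\bibitem{FS} Z.~F\"uredi and A.~Sali. Optimal multivalued shattering. \emph{SIAM J. Discrete Math.} 26, 2012. arXiv:1109.1748.

\bibitem{GMRT} G.~Gao, J.~Ma, M.~Rong and T.~Tran. Variants of VC dimension and their applications to dynamics. arXiv:2310.05353.

\bibitem{HMMS} S.~Hanneke, Q.~Meng, S.~Moran and A.~Shaeiri. An optimal Sauer lemma over $k$-ary alphabets. arXiv:2604.12952, 2026.

\bibitem{HL} D.~Haussler and P.~M. Long. A generalization of Sauer's lemma. \emph{J. Combin. Theory Ser. A} 71, 1995.

\bibitem{KM} M.~G. Karpovsky and V.~D. Milman. Coordinate density of sets of vectors. \emph{Discrete Math.} 24, 1978.

\bibitem{Moran} S.~Moran. \emph{Shattering-extremal systems}. Master's thesis, Saarland University, 2012. arXiv:1211.2980.

\bibitem{Nat} B.~K. Natarajan. On learning sets and functions. \emph{Machine Learning} 4, 1989.

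\bibitem{Pajor} A.~Pajor. \emph{Sous-espaces $\ell_1^n$ des espaces de Banach}. Hermann, Paris, 1985.

\bibitem{Sauer} N.~Sauer. On the density of families of sets. \emph{J. Combin. Theory Ser. A} 13, 1972.

\bibitem{Shelah} S.~Shelah. A combinatorial problem; stability and order for models and theories in infinitary languages. \emph{Pacific J. Math.} 41, 1972.

\bibitem{Steele} J.~M. Steele. Existence of submatrices with all possible columns. \emph{J. Combin. Theory Ser. A} 24, 1978.

\bibitem{VC} V.~N. Vapnik and A.~Ya. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory Probab. Appl.} 16, 1971.

\end{thebibliography}

\end{document}
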